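\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathbf L}
\newcommand{\PP}{\mathbf P}
\newcommand{\mm}{\mathbf m}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\fa}{f_{\mathrm a}}
\newcommand{\Div}{\operatorname{div}}

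\begin{document}

\title[Compressible limit for thin sprays]{Compressible Vlasov--Euler limit of the Boltzmann system for a gas carrying heavy particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the compressible Vlasov--Euler equations for thin sprays from a system of two Boltzmann equations, as the Knudsen number $\e$ of the gas and the molecule-to-particle mass ratio $\eta$ tend to zero. This limit was obtained formally by Desvillettes, Golse and Ricci, and to our knowledge it had not been proved. We treat hard spheres with elastic, inelastic or diffuse reflection on the particles. The limiting solution may have any size, and convergence holds on any interval on which it is regular. The error is $\mathrm O(\e+\eta)$ in Sobolev norms, provided $\eta$ is small compared with $\sqrt\e$; this is automatic when the particles are larger than the molecules. The main obstacles are that the particles destroy the Gaussian tail of the gas, and that they collide at the diverging rate $1/\eta$. For the first, we adapt the splitting that Alonso, Lods and Tristani used for nearly elastic granular gases to a non-constant Maxwellian. For the second, we use the friction itself as a source of dissipation. We also identify the non-equilibrium part of the gas at first order in $\e$.
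\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fluid models with forcing terms often come from kinetic equations in which a dominant elastic collision operator is accompanied by a weaker, non-conservative one. Alonso, Lods and Tristani \cite{ALT} made this mechanism rigorous for granular gases, where the weak operator is the inelastic correction to the collisions. In this paper we apply their idea to a gas which exchanges momentum and energy with a cloud of heavy particles.

\subsection{Two descriptions of a spray}
A thin spray is a gas containing droplets or dust of negligible volume fraction. Since Williams \cite{Wi}, it has commonly been described by a Vlasov equation for the particles, coupled through a drag force to the equations of gas dynamics. At a finer level, molecules and particles are the two species of a mixture, each with its own Boltzmann equation. In the second description the drag law is not an input: it has to come out of the collision rule.

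\emph{Our purpose is to prove that the first description is a limit of the second when the gas is compressible.}

\subsection{The Boltzmann system}
Let $f(t,x,w)$ and $F(t,x,v)$ be the densities of molecules and of particles, with $x\in\T^3$ and $v,w\in\R^3$. Molecules collide with each other as elastic hard spheres. The symmetrized collision operator is given by
\[
\int\Q(f,g)\varphi\dd w=\frac12\iiint|w-w_*|\,f(w)g(w_*)\,(\varphi'+\varphi'_*-\varphi-\varphi_*)\dd\varsigma\dd w\dd w_* ,
\]
where $\varphi',\varphi'_*$ are the values of $\varphi$ at $\frac12(w+w_*)\pm\frac12|w-w_*|\varsigma$ and $\dd\varsigma$ is the uniform probability on $\mathbb S^2$.

A molecule with relative velocity $z=w-v$ hits a particle at the point with outer normal $n$ at the rate $b=(z\cdot n)_-=\max(-z\cdot n,0)$. It leaves with relative velocity
\[
z'=z-Jz+\xi .
\]
Fix $\lambda,\alpha\in[0,1]$ and $\theta_s>0$. The pair $(J,\xi)$ is chosen as follows.
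\begin{itemize}
\item With probability $1-\lambda$ the molecule bounces with restitution coefficient $\alpha$: $J=(1+\alpha)\,n\otimes n$ and $\xi=0$.
\item With probability $\lambda$ it is re-emitted at the surface temperature $\theta_s$: $J=\mathrm{Id}$ and $\xi$ has density $(2\pi\theta_s^2)^{-1}(\xi\cdot n)_+e^{-|\xi|^2/2\theta_s}$.
\end{itemize}
Elastic hard spheres correspond to $(\lambda,\alpha)=(0,1)$, and the model of Charles \cite{Ch} to $\lambda=1$. We write $\omega=(n,J,\xi)$, and let $\mu$ be the measure $\dd n/\pi$ composed with the above law. In all cases $J$ is symmetric and
\begin{equation}\label{eq:J}
n\otimes n\le J\le 2\,\mathrm{Id},\qquad \int e^{q|\xi|}\dd\mu<\infty\quad\text{for all }q>0 .
\end{equation}
Let $\eta$ be the ratio of the mass of a molecule to that of a particle, and $\bar\eta=\eta/(1+\eta)$. Conservation of momentum gives
\[
v'=v+\bar\eta(z-z'),\qquad w'=w-(1-\bar\eta)(z-z').
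\]
The two cross-collision operators are defined by
\begin{equation}\label{eq:DR}
\begin{aligned}
\int\D(F,f)\varphi\dd v&=\iiint b\,F(v)f(w)\,[\varphi(v')-\varphi(v)]\dd\mu\dd v\dd w,\\
\int\cR(f,F)\varphi\dd w&=\iiint b\,F(v)f(w)\,[\varphi(w')-\varphi(w)]\dd\mu\dd v\dd w .
\end{aligned}
\end{equation}
We write $\cR_0$ for the operator $\cR$ at $\eta=0$.

\subsection{Euler scaling}
We start from the dimensionless form of the mixture equations in \cite[Section 2]{BDGR1} and neglect collisions between particles, as is done there. Let $N_g,N_p$ be the number densities, $S_{gg},S_{pg}$ the cross sections and $L$ the size of the box. We measure both velocities in the same unit and assume
\[
N_p/N_g=\eta,\qquad N_pS_{pg}L=1,\qquad N_gS_{gg}L=\e^{-1}.
\]
The two phases then have comparable mass densities, and the system reads
\begin{equation}\label{eq:B}
\begin{cases}
\partial_tF^\e+v\cdot\nabla_xF^\e=\eta^{-1}\D(F^\e,f^\e),\\[2pt]
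\partial_tf^\e+w\cdot\nabla_xf^\e=\e^{-1}\Q(f^\e,f^\e)+\cR(f^\e,F^\e),\\[2pt]
(f^\e,F^\e)|_{t=0}=(f_{\rm in},F_{\rm in}).
\end{cases}
\end{equation}
Observe that $S_{pg}/S_{gg}=\e/\eta$. Hence $\eta\le\e$ as soon as the particles are at least as large as the molecules.

Formally, $f^\e$ tends to a local Maxwellian
\[
\M(t,x,w)=\frac{\rho}{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|w-u|^2}{2\theta}\Big).
\]
The exchanges of momentum and energy are governed by
\begin{align*}
\mathbf a(z)&=\int b\,(z-z')\dd\mu=\Big((1-\lambda)\frac{1+\alpha}2+\lambda\Big)|z|z+\lambda\frac{\sqrt{2\pi\theta_s}}3\,z,\\
\mathbf q(z)&=\int b\,\frac{|z'|^2-|z|^2}2\dd\mu=-(1-\lambda)\frac{1-\alpha^2}4|z|^3+\lambda|z|\Big(2\theta_s-\frac{|z|^2}2\Big).
\end{align*}
Set $\Gamma(t,x,v)=\int\M\,\mathbf a(w-v)\dd w$ and $\Upsilon(t,x,v)=\int\M\,\mathbf q(w-v)\dd w$. The expected limit is the \emph{compressible Vlasov--Euler system}
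\begin{equation}\label{eq:VE}
\begin{cases}
\partial_tF+v\cdot\nabla_xF+\Div_v(\Gamma F)=0,\\[2pt]
\partial_t\rho+\Div_x(\rho u)=0,\\[2pt]
\partial_t(\rho u)+\Div_x(\rho u\otimes u)+\nabla_x(\rho\theta)=-\int\Gamma F\dd v,\\[2pt]
\partial_t\big(\tfrac12\rho(|u|^2+3\theta)\big)+\Div_x\big(\tfrac12\rho u(|u|^2+5\theta)\big)=\int(\Upsilon-v\cdot\Gamma)F\dd v .
\end{cases}
\end{equation}
Three questions arise.
\begin{enumerate}[{\bf (Q1)}]
\item Does \eqref{eq:B} have a nonnegative solution on a time interval independent of $\e$ and $\eta$, when the flow is far from any global equilibrium?
\item Does this solution converge to that of \eqref{eq:VE}, for how long, and at what rate?
\item What is the leading deviation of the gas from local equilibrium?
\end{enumerate}

\subsection{Main result}
Let $\cS$ be the class of smooth functions on $[0,T]\times\T^3\times\R^3$ whose derivatives of all orders decay in velocity faster than every exponential, uniformly in $(t,x)$.

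\begin{defi}
A solution of \eqref{eq:VE} on $[0,T]$ is \emph{regular} if $\rho,u,\theta$ are smooth, $\rho,\theta>0$ and $0\le F\in\cS$.
\end{defi}

Smooth data with $\rho,\theta>0$ and $F\ge0$ compactly supported give regular solutions for some time. Indeed, the fluid equations are symmetrizable hyperbolic with sources of order zero, and the support of $F$ is carried by a smooth field, so the classical iteration applies; compare \cite{BD,Ma}.

Let $\partial^\gamma$ denote derivatives in position and velocity, and $\jp w=(1+|w|^2)^{1/2}$. We use the norms
\[
\|f\|_{\E}=\sum_{|\gamma|\le3}\int\|\partial^\gamma f(\cdot,w)\|_{L^2_x}\,e^{\jp w}\dd w,\qquad
\|F\|_{X_p}^2=\sum_{|\gamma|\le3}\big\|e^{p\jp v}\partial^\gamma F\big\|_{L^2_{x,v}}^2 .
\]
The norm of $\E_1$ is that of $\E$ with $\jp we^{\jp w}$ in place of $e^{\jp w}$. Let $\LL=2\Q(\M,\cdot)$. We write $h^\perp$ for the microscopic part of $h$ relative to $\M$; see Section~\ref{sec:nota}.

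\begin{theo}\label{theo:main}
Let $(\rho,u,\theta,F)$ be a regular solution of \eqref{eq:VE} on $[0,T]$. There is $p_0$ such that, for each $p\ge p_0$, there are $c,C>0$ with the following property. Let $\e,\eta\in(0,1)$, and let $f_{\rm in}\in\E$ and $F_{\rm in}\in X_p$ be nonnegative, with
\begin{equation}\label{eq:delta}
\delta:=\e+\eta+\|f_{\rm in}-\M(0)\|_\E+\|F_{\rm in}-F(0)\|_{X_p}\le c\sqrt\e .
\end{equation}
Then \eqref{eq:B} has a unique nonnegative solution
\[
f^\e\in\mathcal C([0,T];\E)\cap L^1(0,T;\E_1),\qquad F^\e\in\mathcal C([0,T];X_p),
\]
and
\begin{equation}\label{eq:main1}
\sup_{0\le t\le T}\Big(\|f^\e(t)-\M(t)\|_\E+\|F^\e(t)-F(t)\|_{X_p}\Big)\le C\delta .
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
\int_0^T\big\|(f^\e-\M)^\perp-\e f_1\big\|_{\E_1}\dd t\le C\sqrt\e\,\delta,
\end{equation}
where $f_1\in\cS$ is the microscopic solution of
\begin{equation}\label{eq:f1}
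\LL f_1=(\partial_t+w\cdot\nabla_x)\M-\cR_0(\M,F).
\end{equation}
\end{theo}

Theorem~\ref{theo:main} answers {\bf (Q1)}--{\bf (Q3)}. We point out the following features.
\begin{itemize}
\item There is no smallness condition on the limiting solution, on $T$ or on the inelasticity. There is no lower bound on $\eta$.
\item The choice $f_{\rm in}=\M(0)$, $F_{\rm in}=F(0)$ is allowed. With $\eta\le\e$ it gives an error $\mathrm O(\e)$. By \eqref{eq:main2}, this order is optimal unless $f_1\equiv0$.
\item The right side of \eqref{eq:f1} has microscopic part $(w\cdot\nabla_x\M)^\perp-\cR_0(\M,F)^\perp$. The first term yields the usual viscous stress and heat flux. The second yields a stress and a heat flux due to the particles, of the same order in $\e$.
\end{itemize}

\begin{nb}
Condition \eqref{eq:delta} excludes the regime $\eta\gg\sqrt\e$, in which the particles would be much smaller than the molecules. It also excludes initial layers of size one. We prove nothing beyond the first singularity of \eqref{eq:VE}.
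\end{nb}

\subsection{Earlier work on fluid limits}
Three groups of results are relevant.
\begin{enumerate}[A)]
\item For a single gas, the compressible Euler limit was proved by Nishida \cite{Ni} for analytic data, and by Caflisch \cite{Ca} for smooth flows by means of a truncated Hilbert expansion; see also \cite{GJJ}. For fluid limits of mixtures in which every species reaches local equilibrium, see \cite{WWX} and its references.
\item The derivation of spray models from a Boltzmann mixture was proposed by Bernard, Desvillettes, Golse and Ricci. They obtained formally the incompressible Vlasov--Navier--Stokes \cite{BDGR1} and Vlasov--Stokes \cite{BDGR2} systems. The compressible limit is due, again formally, to Desvillettes, Golse and Ricci \cite{DGR}, for elastic and for diffuse reflection. The closest rigorous result we know is that of Li and Xiong \cite{LX}. It justifies the incompressible Vlasov--Navier--Stokes limit for elastic hard spheres and small data. In that scaling the gas is an infinitesimal fluctuation of a global Maxwellian, so the result does not reach \eqref{eq:VE}.
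\item Another route starts from rigid particles in a fluid which is already a continuum. We refer to \cite{HS} for the Vlasov--Stokes system and further references.
\end{enumerate}

\subsection{The difficulties of the compressible spray limit}
\begin{enumerate}[I)]
\item The operator $\LL$ is coercive in $L^2(\M^{-1}\dd w)$, but $\cR$ does not act well on this space. For instance, if $\lambda>0$ and $\theta_s>2\theta$, even $\cR_0(\M,F)$ does not belong to it where particles are present.
\item Since $\M$ depends on $x$, each derivative produces a commutator of size $\e^{-1}$. High-order expansions can compensate for this. Here, however, their terms would have heavier tails than $\M$, so that their sum need not be nonnegative, and we need $f^\e\ge0$ to estimate the particles.
\item The operator $\eta^{-1}\D$ is bounded only after a loss of one derivative and two powers of $|v|$. Its limit is a drag which grows quadratically.
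\end{enumerate}

\subsection{Notations}\label{sec:nota}
The regular solution is fixed from now on. We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on this solution and on $\lambda,\alpha,\theta_s$. Constants which also depend on $p$ are written $C_p$, except in Sections~\ref{sec:cauchy} and~\ref{sec:limit}, where $p$ is fixed. We set $\cT=\partial_t+w\cdot\nabla_x$. We fix a multiple $\overline\M(w)$ of a centred Maxwellian such that $\M\le\overline\M$ everywhere.

Let $\mm[h]=\int h\,(1,w,\frac12|w|^2)\dd w$. We call $h$ \emph{microscopic} if $\mm[h]=0$. This property is preserved by $\partial^\gamma$, and $\Q(f,g)$ always has it. The orthogonal projection of $L^2(\M^{-1}\dd w)$ onto $\ker\LL$ has the form
\[
\PP h=\sum_{i=1}^5\mm_i[h]\,\phi_i ,
\]
where each $\phi_i$ is $\M$ times a polynomial in $w$ with smooth coefficients. This formula defines $\PP$ on larger spaces, and we put $h^\perp=h-\PP h$.

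The spaces $E$ and $E_1$ are defined like $\E$ and $\E_1$, keeping only $\gamma=0$. The time-dependent Hilbert norms are
\[
\|h\|_H^2=\iint\frac{h^2}{\M}\dd x\dd w,\qquad \|h\|_{H_\pm}=\|\jp w^{\pm1/2}h\|_H .
\]
By Cauchy--Schwarz and $\M\le\overline\M$,
\begin{equation}\label{eq:embed}
\|\jp w^4h\|_E\lesssim\|h\|_{H_-}.
\end{equation}
We shall often use the product rule
\begin{equation}\label{eq:prod}
\|\varphi\psi\|_{L^2_x}\lesssim\|\varphi\|_{H^{s_1}_x}\|\psi\|_{H^{s_2}_x},\qquad s_1,s_2\in\mathbb N,\quad s_1+s_2\ge2,
\end{equation}
which also holds when $\psi$ is Hilbert-valued.

\subsection{Strategy of the proof}
The idea that we take from \cite{ALT} concerns the gas. There, the non-conservative part of the collisions is weak enough to survive only as a forcing, but it is incompatible with Gaussian weights. The fluctuation is therefore written as $h^0+h^1$. The part $h^0$ lives in a large $L^1$-based space, is damped at the collision frequency, and receives all the non-conservative terms. The part $h^1$ is Gaussian and solves an elastic equation. This splitting goes back to \cite{GMM,BMM}. In our problem $\cR$ takes the place of the inelastic correction, which settles I). We also send to $h^0$ the term $\cT\M/\M$, following an idea of Caflisch \cite{Ca}.

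For II), we correct each derivative of the remainder by lower-order terms, so that the singular commutators act only on its microscopic part. This is in the spirit of the macro--micro method of \cite{LYY}. The resulting linear estimate loses no power of $\e$, and the quadratic term loses only $\e^{-1/2}$. A single corrector $\e f_1$ is then enough.

For III), we use that friction lowers the weight $e^{p\jp v}$. For large $p$, the dissipation obtained in this way absorbs all the commutators, uniformly in $\eta$.

\subsection{Organization of the paper}
Section~\ref{sec:coll} collects estimates on the collision operators. Sections~\ref{sec:gas} and~\ref{sec:part} contain the linear theory for the gas and for the particles. Section~\ref{sec:cauchy} constructs the solution on a short interval, and Section~\ref{sec:limit} proves Theorem~\ref{theo:main}. Two technical lemmas are proved in the appendices.

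\section{Preliminary results on the collision operators}\label{sec:coll}

\subsection{Bilinear estimates}
Taking $z$ as an integration variable in \eqref{eq:DR} gives the strong forms
\begin{equation}\label{eq:strong}
\begin{aligned}
\D(F,f)(v)&=\iint b\,\big[\Phi\big(v-\bar\eta(z-z'),z\big)-\Phi(v,z)\big]\dd\mu\dd z,\\
\cR(f,F)(w)&=\iint b\,\big[\widetilde\Phi\big(w+(1-\bar\eta)(z-z'),z\big)-\widetilde\Phi(w,z)\big]\dd\mu\dd z,
\end{aligned}
\end{equation}
where $\Phi(v,z)=F(v)f(v+z)$ and $\widetilde\Phi(w,z)=f(w)F(w-z)$. Here $b$ and $z'$ depend only on $(z,\omega)$. Consequently $\D$ and $\cR$, like $\Q$, obey Leibniz' rule for derivatives in position \emph{and} velocity. No derivative falls on the kernel.

Since $w'=v+(1-\bar\eta)z'+\bar\eta z$ and $|z'|\le|z|+|\xi|$, we also have
\begin{equation}\label{eq:wprime}
|w'|\le|w|+2|v|+|\xi| .
\end{equation}

\begin{lem}\label{lem:bil}
Uniformly in $\eta$,
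\begin{align}
\|\Q(f,g)\|_\E&\lesssim\|f\|_{\E_1}\|g\|_\E+\|f\|_\E\|g\|_{\E_1},\label{eq:QE}\\
\|\cR(f,G)\|_\E&\lesssim\|f\|_{\E_1}\|G\|_{X_3}.\label{eq:RE}
\end{align}
If $g$ is $\M$ times a polynomial in $w$ with bounded coefficients, then
\begin{equation}\label{eq:QH}
\|\Q(g,h)\|_E\le C_g\|h\|_{E_1},\qquad\|\Q(g,h)\|_{H_-}\le C_g\|h\|_{H_+}.
\end{equation}
\end{lem}

\begin{proof}
Gain and loss terms are positive bilinear operators. By Leibniz' rule, Minkowski's inequality and \eqref{eq:prod}, the estimates in $\E$ and $E$ reduce to weighted $L^1$ bounds in velocity alone. For $\Q$ these follow because the two outgoing velocities have brackets at most $\jp w+\jp{w_*}$, and $|w-w_*|\le\jp w+\jp{w_*}$. For $\cR$ they follow from \eqref{eq:J}, \eqref{eq:wprime} and
\[
\int\jp ve^{2\jp v}|\varphi|\dd v\lesssim\|e^{3\jp v}\varphi\|_{L^2_v}.
\]
The last estimate is the classical bound \cite{GPS}
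\[
\|\jp w^{-1/2}\Q(g,h)\|\lesssim\|\jp w^{1/2}g\|\,\|\jp w^{1/2}h\|\quad\text{in }L^2(\M^{-1}\dd w),
\]
applied at each $(t,x)$.
\end{proof}

\subsection{Decomposition of $\LL$}
Write $\LL=-\nu+K$ with $\nu=\int|w-w_*|\M(w_*)\dd w_*$. We recall the classical facts below \cite[Chapter 7]{CIP}. They hold uniformly in $(t,x)$, because $(\rho,u,\theta)$ stays in a compact set.
\begin{itemize}
\item There is $\nu_0>0$ such that $\nu_0\jp w\le\nu\lesssim\jp w$.
\item The operator $K$ has a kernel $k$ satisfying, for some $c>0$,
\begin{equation}\label{eq:grad}
|k(w,y)|\lesssim\Big(\frac{\M(w)}{\M(y)}\Big)^{1/2}\frac{e^{-c|w-y|^2}}{|w-y|}.
\end{equation}
In particular it is bounded on $L^2(\M^{-1}\dd w)$.
\item The operator $\LL$ is self-adjoint in that space, and $-\langle\LL h,h\rangle_H\gtrsim\|h^\perp\|^2_{H_+}$.
\end{itemize}
For $R>0$ we set
\[
\LL=\A+\B,\qquad \A h=K(\mathbf 1_{|w|\le R}h),\qquad\B h=-\nu h+K(\mathbf 1_{|w|>R}h).
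\]

\begin{lem}\label{lem:split}
There is a kernel $\bar k(w,y)\ge|k(w,y)|$, independent of $(t,x)$, such that for each $q\ge1$ and all large $R$,
\begin{equation}\label{eq:kbar}
\int\bar k(w,y)e^{q\jp w}\dd w\le\frac{\nu_0}2\jp ye^{q\jp y},\qquad|y|>R .
\end{equation}
Fixing such an $R$ for $q=1$, we have
\begin{equation}\label{eq:AB}
\|K(\mathbf 1_{|w|>R}h)\|_E\le\frac{\nu_0}2\|h\|_{E_1},\qquad\|\A h\|_H\lesssim\|h\|_E .
\end{equation}
\end{lem}

\begin{proof}
Let $\bar k$ be the kernel of $h\mapsto2\Q^+(\overline\M,h)+\overline\M\int|w-w_*|h(w_*)\dd w_*$, where $\Q^+$ is the gain term. The left side of \eqref{eq:kbar} equals
\[
\iint|y-w_*|\,\overline\M(w_*)\big(e^{q\jp{y'}}+e^{q\jp{w_*'}}+e^{q\jp{w_*}}\big)\dd\varsigma\dd w_* ,
\]
where $y',w'_*$ result from the collision of $y$ and $w_*$. This expression is radial in $y$, so we may fix $\hat y=y/|y|$. After division by $\jp ye^{q\jp y}$, the integrand is at most $C\jp{w_*}e^{q\jp{w_*}}\overline\M(w_*)$. As $|y|\to\infty$, the ratios $|y'|/|y|$ and $|w'_*|/|y|$ tend to $|\hat y\pm\varsigma|/2$, which are less than $1$ for almost every $\varsigma$. Dominated convergence gives \eqref{eq:kbar}.

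By \eqref{eq:grad}, $k(\cdot,y)$ is bounded in $L^2(\M^{-1}\dd w)$ uniformly for $|y|\le R$. Both bounds in \eqref{eq:AB} now follow from Minkowski's inequality.
\end{proof}

The next lemma is proved in Appendix~\ref{app:inv}.

\begin{lem}\label{lem:inv}
For every microscopic $g\in\cS$ there is a unique microscopic $h\in\cS$ with $\LL h=g$.
\end{lem}

\section{Linear theory for the gas}\label{sec:gas}

Let $I\subset[0,T]$ be an interval with left end $t_0$ and length at most $\tau\le1$. All time norms are taken over $I$. We study
\begin{equation}\label{eq:lin}
\cT h-\e^{-1}\LL h=S .
\end{equation}
Microscopic parts and sources are measured in the norms
\begin{align*}
\|h\|_\cY&=\inf\big\{\e^{-1}\|h^0\|_{L^1E_1}+\e^{-1/2}\|h^1\|_{L^2H_+}\ :\ h=h^0+h^1\big\},\\
\|S\|_\cN&=\inf\big\{\|S^0\|_{L^1E}+\|S^1\|_{L^2H_-}\ :\ S=S^0+\e^{-1/2}S^1,\ \mm[S^1]=0\big\}.
\end{align*}
By \eqref{eq:embed}, for fixed $\e$ these norms are equivalent to those of $L^1E_1$ and $L^1E$. Uniformly in $\e$,
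\begin{equation}\label{eq:YN}
\|h\|_{L^1E_1}\lesssim\sqrt\e\,\|h\|_\cY,\qquad\|\mm[S]\|_{L^1L^2_x}\lesssim\|S\|_\cN\le\|S\|_{L^1E}.
\end{equation}
If $g$ is as in \eqref{eq:QH}, applying the two bounds there to $h^0$ and $h^1$ gives
\begin{equation}\label{eq:comm}
\|\e^{-1}\Q(g,h)\|_\cN\le C_g\|h\|_\cY .
\end{equation}

\subsection{Estimating $h^0$ and $h^1$}

\begin{prop}\label{prop:base}
Let $\tau$ be small enough, independently of $\e\in(0,1)$. For $h(t_0)\in E$ and $S\in L^1E$, equation \eqref{eq:lin} has a unique solution $h\in\mathcal C(I;E)\cap L^1E_1$, and
\[
\|h\|_{L^\infty E}+\|h^\perp\|_\cY\lesssim\|h(t_0)\|_E+\|S\|_\cN .
\]
\end{prop}

\begin{proof}
Take a decomposition $S=S^0+\e^{-1/2}S^1$ as in the definition of $\cN$. Put $\Lambda=\cT\M/(2\M)$, so that $|\Lambda|\lesssim\jp w^3$. We look for $h=h^0+h^1$ with
\begin{align}
\cT h^0-\e^{-1}\B h^0&=S^0-\Lambda h^1,& h^0(t_0)&=h(t_0),\label{eq:h0}\\
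\cT h^1-\Lambda h^1-\e^{-1}\LL h^1&=\e^{-1}\A h^0+\e^{-1/2}S^1,& h^1(t_0)&=0.\label{eq:h1}
\end{align}

\emph{Step 1: the equation for $h^0$.} The equation $\cT g+\e^{-1}\nu g=\Sigma$ is solved along characteristics. An $L^2_x$ estimate for each $w$, integrated against $e^{\jp w}$, gives
\[
\|g(t)\|_E+\frac{\nu_0}\e\int_{t_0}^t\|g\|_{E_1}\le\|g(t_0)\|_E+\int_{t_0}^t\|\Sigma\|_E .
\]
By \eqref{eq:AB}, the remaining part of $\B$ can be added by a contraction in $L^1E_1$. Hence $\cT g-\e^{-1}\B g=\Sigma$ is well posed, with the same estimate and $\nu_0/2$ in place of $\nu_0$. Using \eqref{eq:embed} for $\Lambda h^1$, we find that for given $h^1$ the solution of \eqref{eq:h0} satisfies
\begin{equation}\label{eq:esth0}
\|h^0\|_{L^\infty E}+\e^{-1}\|h^0\|_{L^1E_1}\lesssim\|h(t_0)\|_E+\|S^0\|_{L^1E}+\tau\|h^1\|_{L^\infty H}.
\end{equation}

\emph{Step 2: the equation for $h^1$.} We have $\cT h^1-\Lambda h^1=\sqrt\M\,\cT(h^1/\sqrt\M)$. In the unknown $h^1/\sqrt\M$, equation \eqref{eq:h1} is therefore a damped transport equation in $L^2_{x,w}$ with a bounded perturbation, and it is well posed for given $h^0$. Since $S^1$ is orthogonal to $\PP h^1$,
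\[
\frac12\frac{\mathrm d}{\mathrm dt}\|h^1\|_H^2+\frac c\e\|(h^1)^\perp\|^2_{H_+}\le\frac1\e\|\A h^0\|_H\|h^1\|_H+\frac1{\sqrt\e}\|S^1\|_{H_-}\|(h^1)^\perp\|_{H_+}.
\]
By \eqref{eq:AB} and Young's inequality,
\begin{equation}\label{eq:esth1}
\|h^1\|_{L^\infty H}+\e^{-1/2}\|(h^1)^\perp\|_{L^2H_+}\lesssim\e^{-1}\|h^0\|_{L^1E}+\|S^1\|_{L^2H_-}.
\end{equation}

\emph{Step 3: conclusion.} For small $\tau$, \eqref{eq:esth0} and \eqref{eq:esth1} show that solving \eqref{eq:h0} and then \eqref{eq:h1} is a contraction on $h^1\in L^\infty H$. At the fixed point, $h=h^0+h^1$ solves \eqref{eq:lin}. The estimate follows, because $h^\perp=(h^0)^\perp+(h^1)^\perp$ and $\PP$ is bounded on $E_1$. For uniqueness, write the homogeneous equation as $\cT h-\e^{-1}\B h=\e^{-1}\A h$, and use Step~1 and Gronwall's lemma.
\end{proof}

\subsection{Estimating the derivatives}
On $\mathcal C(I;\E)\cap L^1\E_1$ we use the complete norm
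\[
\|h\|_\cZ=\|h\|_{L^\infty\E}+\sum_{|\gamma|\le3}\|\partial^\gamma(h^\perp)\|_\cY .
\]
Since $\|\PP h\|_{\E_1}\lesssim\|h\|_\E$, \eqref{eq:YN} gives
\begin{equation}\label{eq:Z}
\|h^\perp\|_{L^1\E_1}\lesssim\sqrt\e\,\|h\|_\cZ,\qquad\|h\|_{L^1\E_1}\lesssim(\tau+\sqrt\e)\|h\|_\cZ .
\end{equation}
We also write $\|S\|_{\cN^3}=\sum_{|\gamma|\le3}\|\partial^\gamma S\|_\cN\le\|S\|_{L^1\E}$.

\begin{prop}\label{prop:gas}
Let $\tau$ be small enough, independently of $\e$. If $h(t_0)\in\E$ and $S\in L^1\E$, the solution of \eqref{eq:lin} satisfies
\[
\|h\|_\cZ\lesssim\|h(t_0)\|_\E+\|S\|_{\cN^3}.
\]
\end{prop}

\begin{proof}
For fixed $\e$ we have $h\in\mathcal C(I;\E)\cap L^1\E_1$. To see this, apply Proposition~\ref{prop:base} inductively to difference quotients, first in $x$ and then in $w$. The commutators with $\LL$ converge in $L^1E$ by the bilinear bound for $\Q$. The commutator of a $w$-quotient with $\cT$ is an $x$-derivative which is already controlled.

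For the uniform estimate, set
\[
N_\gamma=(\partial^\gamma\PP h)^\perp,\qquad h_\gamma=\partial^\gamma h-N_\gamma .
\]
Since $\partial^\gamma(h^\perp)$ is microscopic, $h_\gamma^\perp=\partial^\gamma(h^\perp)$. Expand $\partial^\gamma\PP h$ by Leibniz' rule. A term in which all the derivatives fall on $\mm[h]$ belongs to $\ker\LL$, so it does not contribute to $N_\gamma$. Hence
\begin{equation}\label{eq:N}
N_\gamma=\sum_{|\beta|<|\gamma|}\sum_{i=1}^5\partial_x^\beta\mm_i[h]\,\phi_{\gamma,\beta,i},\qquad\phi_{\gamma,\beta,i}\in\cS .
\end{equation}
We differentiate \eqref{eq:lin} after replacing $\LL h$ by $\LL(h^\perp)$. As $\LL\partial^\gamma(h^\perp)=\LL h_\gamma$, we obtain
\begin{multline*}
\cT h_\gamma-\e^{-1}\LL h_\gamma=\partial^\gamma S-[\partial^\gamma,w\cdot\nabla_x]h-\cT N_\gamma\\
+\frac2\e\sum_{\beta<\gamma}\binom\gamma\beta\Q\big(\partial^{\gamma-\beta}\M,\partial^\beta(h^\perp)\big).
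\end{multline*}

The commutator $[\partial^\gamma,w\cdot\nabla_x]$ has order $|\gamma|$ and constant coefficients. The moment equation
\[
\partial_t\mm[h]+\Div_x\mm[wh]=\mm[S],
\]
together with \eqref{eq:N} and \eqref{eq:YN}, controls $\cT N_\gamma$. Thus
\[
\|[\partial^\gamma,w\cdot\nabla_x]h\|_{L^1E}+\|\cT N_\gamma\|_{L^1E}\lesssim\tau\|h\|_{L^\infty\E}+\|S\|_{\cN^3}.
\]
The last sum in the equation is estimated by \eqref{eq:comm}.

Let $A_\gamma=\|\partial^\gamma h\|_{L^\infty E}+\|\partial^\gamma(h^\perp)\|_\cY$. Proposition~\ref{prop:base} applied to $h_\gamma$, and \eqref{eq:N}, give
\[
A_\gamma\lesssim\|h(t_0)\|_\E+\|S\|_{\cN^3}+\tau\|h\|_\cZ+\sum_{|\beta|<|\gamma|}A_\beta .
\]
Induction on $|\gamma|$ removes the last sum. Summing over $\gamma$ and reducing $\tau$ completes the proof.
\end{proof}

\section{Linear theory for the particles}\label{sec:part}

Let $p\ge1$ and $p\eta\le\frac18$. Set
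\[
\varpi(v)=e^{p\jp v},\qquad\Theta(v)=\jp v\min\big(p\jp v,\eta^{-1}\big).
\]
The function $\Theta$ is the rate at which friction lowers $\varpi$. Note that $\Theta\ge p\jp v$. In this section it matters that the constants in $\lesssim$ do not depend on $p$.

\subsection{A single collision}
Fix $(w,\omega)$ and put $\zeta=\jp w+|\xi|$. Regard $b$ and $V=v'-v=\bar\eta\big(J(w-v)-\xi\big)$ as functions of $v$. For $s\in[0,1]$, let $\Psi_s(v)=v+sV(v)$. By \eqref{eq:J}, $\Psi_s$ is affine, and its linear part has eigenvalues in $[1-2\eta,1]$. Moreover,
\begin{equation}\label{eq:V}
\begin{gathered}
b\lesssim\zeta\jp v,\qquad|\nabla b|\le1,\qquad|V|\lesssim\eta\zeta\jp v,\qquad|\nabla V|\lesssim\eta,\\
|\Psi_sv|\le|v|+2\eta\zeta,\qquad\jp v\lesssim\zeta\jp{\Psi_sv}.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{eq:shift}
\varpi(\Psi_sv)\le e^{\zeta/4}\varpi(v),\qquad\Theta(v)\lesssim\zeta^2\,\Theta(\Psi_sv).
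\end{equation}
Denoting push-forward of densities by $\#$, we have
\[
\D(G,f)=\iint f(w)\,\D_{w,\omega}G\dd\mu\dd w,\qquad\D_{w,\omega}G=\Psi_{1\#}(bG)-bG .
\]
Since $\partial_s\Psi_{s\#}g=-\Div\Psi_{s\#}(Vg)$ and $\Psi_s$ is affine,
\begin{equation}\label{eq:push}
|\D_{w,\omega}G|\lesssim\int_0^1\Psi_{s\#}|\nabla(VbG)|\dd s .
\end{equation}

\begin{lem}\label{lem:D}
With norms in $L^2_v$,
\begin{align}
\|\varpi\D_{w,\omega}G\|&\lesssim e^\zeta\|\jp v\varpi G\|,\label{eq:crude}\\
\eta^{-1}\|\Theta^{-1/2}\varpi\D_{w,\omega}G\|&\lesssim e^\zeta\big(\|\Theta^{1/2}\varpi G\|+p^{-1}\|\Theta^{1/2}\varpi\nabla_vG\|\big).\label{eq:fine}
\end{align}
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:V} and \eqref{eq:shift}. For the second, let $\chi(v)=\chi_0(p\eta v)$, where $\chi_0$ is a fixed smooth cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$. On the support of $\chi$ we have $p\jp v^2\lesssim\Theta$ and $|\nabla\chi|\lesssim\jp v^{-1}$. Hence
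\[
|\nabla(Vb\chi G)|\lesssim\eta\zeta^2p^{-1}\Theta\,(|G|+|\nabla G|),
\]
and we use \eqref{eq:push} for $\chi G$. On the support of $1-\chi$ we have $\Theta=\jp v/\eta$, so that $b\lesssim\eta\zeta\Theta$. For $(1-\chi)G$ we estimate gain and loss separately. In both cases we conclude with
\[
\|\Theta^{-1/2}\varpi\,\Psi_{s\#}g\|\lesssim\zeta e^{\zeta/4}\|\Theta^{-1/2}\varpi g\|,
\]
which follows from \eqref{eq:shift}.
\end{proof}

We integrate these bounds in $(w,\omega)$, using Leibniz' rule, \eqref{eq:prod} and \eqref{eq:J}. When $(p+2)\eta\le\frac18$, this gives
\begin{align}
\|\D(G,f)\|_{X_{p'}}&\lesssim(p''-p')^{-1}\|G\|_{X_{p''}}\|f\|_\E,\qquad1\le p'<p''\le p+2,\label{eq:scale}\\
\eta^{-1}\|\D(F,f)\|_{X_p}&\le C_p\|f\|_\E .\label{eq:DF}
\end{align}
In \eqref{eq:DF}, $F\in\cS$ is the limiting solution. To obtain it we use \eqref{eq:fine} with $p+1$ in place of $p$, and the bound $\Theta^{1/2}\le C_pe^{\jp v}$.

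\subsection{Dissipation by friction}

\begin{lem}\label{lem:diss}
There are $c_0,c_1>0$, independent of $p$, with the following property. If $f\ge0$, $\|f-\M\|_\E\le c_1$ and $p\eta\le c_1$, then at each $x$
\[
\frac2\eta\int\D(g,f)\,g\,\varpi^2\dd v\le\int(C_p-c_0\Theta)\,g^2\varpi^2\dd v .
\]
\end{lem}

\begin{proof}
We use $2g(v)g(v')\le g(v)^2+g(v')^2$ in \eqref{eq:DR}, which is legitimate because $f\ge0$. This gives
\[
2\int\D(g,f)\,g\,\varpi^2\dd v\le\int g^2\,(W_1+\varpi^2W_2)\dd v,
\]
where
\[
W_1=\iint fb\,[\varpi^2(v')-\varpi^2(v)]\dd\mu\dd w,\qquad W_2=\iint f\,\D_{w,\omega}1\dd\mu\dd w .
\]
By Sobolev embedding, $\int fe^{\jp w}\dd w\lesssim1$. By \eqref{eq:push} and \eqref{eq:V}, $|\D_{w,\omega}1|\lesssim\eta\zeta^3\jp v$. Hence $|W_2|\lesssim\eta\jp v$.

To estimate $W_1$, write $v'=v^\circ+\bar\eta(Jw-\xi)$ with $v^\circ=v-\bar\eta Jv$. Since $|v^\circ|\le|v|$,
\[
|\varpi^2(v')-\varpi^2(v^\circ)|\lesssim p\eta\,\zeta e^{\zeta/2}\varpi^2(v).
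\]
This difference contributes at most $Cp\eta\jp v\varpi^2$ to $W_1$.

Next, $|Jv|^2\le2\,v\cdot Jv$ by \eqref{eq:J}. Therefore $|v^\circ|^2\le|v|^2-\bar\eta(v\cdot n)^2$, and
\[
\varpi^2(v^\circ)\le\varpi^2(v)\exp\big(-p\bar\eta\,(v\cdot n)^2/\jp v\big).
\]
In particular $\varpi^2(v^\circ)-\varpi^2(v)\le0$ for every $\omega$. Suppose now that $|v|\ge1$ and $v\cdot n\ge|v|/2$. Then
\[
\varpi^2(v^\circ)-\varpi^2(v)\le-c\min(p\eta\jp v,1)\,\varpi^2(v).
\]
For such $v$ and $n$ we also have $\int\M b\dd w\gtrsim\jp v$, and hence $\int fb\dd w\gtrsim\jp v$ if $c_1$ is small. These normals form a cap of fixed area. Since $\Theta\le2p$ for $|v|\le1$, we conclude that for some $c_0>0$
\[
\eta^{-1}(\varpi^{-2}W_1+W_2)\le Cp\jp v-2c_0\Theta .
\]
Finally, if $\jp v\ge C/c_0$ and $p\eta\le c_0/C$, then $Cp\jp v\le c_0\Theta$. The remaining values of $v$ give the constant $C_p$.
\end{proof}

\subsection{Well-posedness}

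\begin{prop}\label{prop:part}
There is $p_1\ge3$ such that, for each $p\ge p_1$, there is $c_p>0$ with the following property. Let $\eta\le c_p$, and let $0\le f\in\mathcal C(I;\E)$ satisfy $\|f-\M\|_{L^\infty\E}\le c_p$. For $G(t_0)\in X_p$ and $S\in L^1X_p$, the equation
\begin{equation}\label{eq:linG}
\partial_tG+v\cdot\nabla_xG=\eta^{-1}\D(G,f)+S
\end{equation}
has a unique solution $G\in\mathcal C(I;X_p)$, and
\begin{equation}\label{eq:estG}
\|G\|_{L^\infty X_p}\le C_p\big(\|G(t_0)\|_{X_p}+\|S\|_{L^1X_p}\big).
\end{equation}
If $S=0$ and $G(t_0)\ge0$, then $G\ge0$.
\end{prop}

\begin{proof}
\emph{Step 1: a priori estimate.} Suppose that $G\in\mathcal C(I;X_{p+1})$, so that all the integrals below converge. With norms in $L^2_{x,v}$, let
\[
\mathsf E=\sum_{|\gamma|\le3}p^{-2|\gamma|}\|\varpi\partial^\gamma G\|^2,\qquad\mathsf D=\sum_{|\gamma|\le3}p^{-2|\gamma|}\|\Theta^{1/2}\varpi\partial^\gamma G\|^2 .
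\]
Apply $\partial^\gamma$ to \eqref{eq:linG}, multiply by $2p^{-2|\gamma|}\varpi^2\partial^\gamma G$, integrate and sum. The commutators with $v\cdot\nabla_x$ contribute at most $C\mathsf E$. By Lemma~\ref{lem:diss}, the terms $\D(\partial^\gamma G,f)$ contribute at most $C_p\mathsf E-c_0\mathsf D$.

There remain the terms $\D(\partial^\beta G,\partial^{\gamma-\beta}f)$ with $\beta<\gamma$. We split $f=\M+(f-\M)$. For $\M$, we bound the derivatives uniformly in $x$ and use \eqref{eq:fine}. Each term is then at most
\begin{multline*}
Cp^{-2|\gamma|}\big(\|\Theta^{1/2}\varpi\partial^\beta G\|+p^{-1}\|\Theta^{1/2}\varpi\nabla_v\partial^\beta G\|\big)\|\Theta^{1/2}\varpi\partial^\gamma G\|\\
\le2Cp^{|\beta|-|\gamma|}\,\mathsf D\le\frac{2C}p\,\mathsf D .
\end{multline*}
For $f-\M$, we use \eqref{eq:fine} and \eqref{eq:prod} with $s_1=3-|\gamma-\beta|$ and $s_2=2-|\beta|$. This is allowed since $s_1+s_2=5-|\gamma|\ge2$, and it gives $C_p\|f-\M\|_\E\mathsf D$. Altogether,
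\[
\frac{\mathrm d\mathsf E}{\mathrm dt}+\Big(c_0-\frac Cp-C_p\|f-\M\|_\E\Big)\mathsf D\le C_p\mathsf E+C_p\|S\|_{X_p}\sqrt{\mathsf E}.
\]
We choose $p_1$ large and then $c_p$ small, so that the bracket is nonnegative. Gronwall's lemma gives \eqref{eq:estG}.

When $S=0$, the positivity of the gain term implies $-\D(G,f)G_-\le\D(G_-,f)G_-$. By Lemma~\ref{lem:diss},
\[
\frac{\mathrm d}{\mathrm dt}\|\varpi G_-\|^2\le C_p\|\varpi G_-\|^2,
\]
so nonnegativity is preserved.

\emph{Step 2: existence and uniqueness.} We use Ovsyannikov's argument. Free transport is a group on each $X_{p'}$, of norm at most $e^{C|t|}$. Expand the solution in a Duhamel series, and in the $j$-th term apply \eqref{eq:scale} $j$ times with steps $1/j$. This term maps $X_{p+2}$ to $X_{p+1}$ with norm at most $C\big(Cj(t-t_0)/\eta\big)^j/j!$. The series therefore converges on intervals of a length $\tau'$ which depends on $\eta$, but not on the initial time or on the data. The same bound from $X_p$ to $X_{p-1}$ proves uniqueness.

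On such an interval, Step~1 applies when the data and the source take values in $X_{p+2}$. By velocity truncation and \eqref{eq:estG}, we obtain solutions in $\mathcal C(X_p)$ for all data and sources in $X_p$. They inherit nonnegativity and the inequality
\[
\sqrt{\mathsf E(t)}\le e^{C_p(t-s)}\Big(\sqrt{\mathsf E(s)}+C_p\int_s^t\|S\|_{X_p}\Big).
\]
We cover $I$ by finitely many such intervals. The exponential factors multiply to at most $e^{C_p}$, so \eqref{eq:estG} holds on $I$ with a constant independent of $\eta$.
\end{proof}

\section{Cauchy theory}\label{sec:cauchy}

We set $p_0=p_1+1$ and fix $p\ge p_0$.

\subsection{The approximate solution}
By \eqref{eq:strong}, $\cR_0(\M,F)\in\cS$. At $\eta=0$ we have $w'-w=-(z-z')$ and
\[
\tfrac12(|w'|^2-|w|^2)=-v\cdot(z-z')+\tfrac12(|z'|^2-|z|^2).
\]
The last three equations of \eqref{eq:VE} therefore state exactly that $\cT\M-\cR_0(\M,F)$ is microscopic. Lemma~\ref{lem:inv} provides the solution $f_1\in\cS$ of \eqref{eq:f1}. We put $\fa=\M+\e f_1$ and define the residuals
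\begin{align*}
\Xi_g&=\cT\fa-\e^{-1}\Q(\fa,\fa)-\cR(\fa,F),\\
\Xi_p&=\partial_tF+v\cdot\nabla_xF-\eta^{-1}\D(F,\fa).
\end{align*}

\begin{lem}\label{lem:res}
Uniformly on $[0,T]$, $\|\Xi_g\|_\E+\|\Xi_p\|_{X_p}\lesssim\e+\eta$.
\end{lem}

\begin{proof}
By \eqref{eq:f1},
\[
\Xi_g=\e\big(\cT f_1-\Q(f_1,f_1)-\cR(f_1,F)\big)-(\cR-\cR_0)(\M,F).
\]
The first term is $\mathrm O(\e)$ by Lemma~\ref{lem:bil}. For arguments in $\cS$, the functions $\Phi,\widetilde\Phi$ in \eqref{eq:strong} and their derivatives decay faster than every exponential in both variables. A shift by a fraction of $z-z'$ changes a weighted norm by a factor at most $e^{C(|z|+|\xi|)}$, which is integrable against this decay and $\mu$. We may thus apply Taylor's formula in $\bar\eta$. It gives $(\cR-\cR_0)(\M,F)=\mathrm O(\eta)$ in $\E$ and, in $X_p$,
\[
\D(F,\fa)=-\bar\eta\Div_v\Big(F\int\fa(v+z)\,\mathbf a(z)\dd z\Big)+\mathrm O(\eta^2)=-\eta\Div_v(\Gamma F)+\mathrm O(\eta\e+\eta^2).
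\]
The first equation of \eqref{eq:VE} finishes the proof.
\end{proof}

With $f^\e=\fa+h$ and $F^\e=F+G$, system \eqref{eq:B} becomes
\begin{align}
\cT h-\e^{-1}\LL h&=\e^{-1}\Q(h,h)+2\Q(f_1,h)+\cR(h,F+G)+\cR(\fa,G)-\Xi_g,\label{eq:h}\\
\partial_tG+v\cdot\nabla_xG&=\eta^{-1}\D(G,\fa+h)+\eta^{-1}\D(F,h)-\Xi_p.\label{eq:G}
\end{align}

\subsection{Nonlinear estimates}

\begin{lem}\label{lem:nl}
We have $\|\e^{-1}\Q(h,g)\|_{\cN^3}\lesssim\e^{-1/2}\|h\|_\cZ\|g\|_\cZ$.
\end{lem}

\begin{proof}
Write $\Q(h,g)=\Q(\PP h,\PP g)+\Q(h^\perp,g)+\Q(\PP h,g^\perp)$. Every derivative of the first term is microscopic. By \eqref{eq:QH} and \eqref{eq:prod},
\[
\|\partial^\gamma\Q(\PP h,\PP g)\|_{H_-}\lesssim\|h\|_\E\|g\|_\E,\qquad|\gamma|\le3 .
\]
We may therefore take $S^1=\e^{-1/2}\partial^\gamma\Q(\PP h,\PP g)$ in the definition of $\cN$.

For the other two terms we use \eqref{eq:QE} and $\|g\|_{\E_1}\lesssim\|g\|_\E+\|g^\perp\|_{\E_1}$. Their norm in $\E$ is at most
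\[
C\big(\|h^\perp\|_{\E_1}\|g\|_\E+\|h\|_\E\|g^\perp\|_{\E_1}\big).
\]
By \eqref{eq:Z}, the time integral of this quantity is at most $C\sqrt\e\,\|h\|_\cZ\|g\|_\cZ$.
\end{proof}

The following lemma is proved in Appendix~\ref{app:pos}.

\begin{lem}\label{lem:pos}
Let $0\le\widetilde F\in\mathcal C(I;X_3)$, and let $f\in\mathcal C(I;\E)$ solve $\cT f=\e^{-1}\Q(f,f)+\cR(f,\widetilde F)$. If $f(t_0)\ge0$, then $f\ge0$.
\end{lem}

\subsection{Iteration scheme}
Proposition~\ref{prop:part} requires a nonnegative gas density. For this reason we solve the full nonlinear gas equation at each step of the scheme.

\begin{prop}\label{prop:step}
There are $\tau,c_*>0$ and $C_*\ge1$, independent of $\e,\eta,t_0$, with the following property. Assume that $\fa(t_0)+h(t_0)\ge0$, $F(t_0)+G(t_0)\ge0$ and
\[
d:=\e+\eta+\|h(t_0)\|_\E+\|G(t_0)\|_{X_p}\le c_*\sqrt\e .
\]
Then \eqref{eq:h}--\eqref{eq:G} has a solution on $I$ with $\fa+h\ge0$, $F+G\ge0$, $G\in\mathcal C(I;X_p)$ and
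\[
\|h\|_\cZ+\|G\|_{L^\infty X_p}\le C_*d .
\]
\end{prop}

\begin{proof}
The hypothesis implies $\e,\eta,d\le c_*^2$. Below, $C_1,C_2\ge1$ are constants which do not depend on small $\tau$ and $c_*$. Let $\mathcal X$ be the set of $G\in\mathcal C(I;X_p)$ such that $F+G\ge0$ and $\|G\|_{L^\infty X_p}\le2C_2d$. It contains $0$, and its elements have norm at most $1$ when $c_*$ is small.

\emph{Step 1: the gas.} Fix $G\in\mathcal X$. For given $h$, let $\hat h$ solve \eqref{eq:lin} with the prescribed initial value and with the right side of \eqref{eq:h} as source. Proposition~\ref{prop:gas}, Lemmas~\ref{lem:bil}, \ref{lem:res}, \ref{lem:nl} and \eqref{eq:Z} give
\begin{align*}
\|\hat h\|_\cZ&\le C_1\big(d+\tau\|G\|_{L^\infty X_p}\big)+C_1\big(\tau+\sqrt\e+\e^{-1/2}\|h\|_\cZ\big)\|h\|_\cZ,\\
\|\hat h-\hat g\|_\cZ&\le C_1\big(\tau+\sqrt\e+\e^{-1/2}(\|h\|_\cZ+\|g\|_\cZ)\big)\|h-g\|_\cZ .
\end{align*}
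We require
\[
2C_2\tau\le1,\qquad4C_1\tau\le1,\qquad C_1(\tau+c_*+8C_1c_*)\le\tfrac12 .
\]
Then $h\mapsto\hat h$ is a contraction of the ball $\|h\|_\cZ\le4C_1d$. Call $h[G]$ its fixed point. By Lemma~\ref{lem:pos}, $f=\fa+h[G]$ is nonnegative.

Let $G,G'\in\mathcal X$. The equation for $h[G]-h[G']$ contains the additional source $\cR(f,G-G')$, and $\|f\|_{L^1\E_1}\lesssim1$. The same estimates on $[t_0,t]$ therefore yield
\begin{equation}\label{eq:lip}
\|h[G]-h[G']\|_{\cZ([t_0,t])}\lesssim\sup_{[t_0,t]}\|G-G'\|_{X_3}.
\end{equation}

\emph{Step 2: the particles.} For small $c_*$, Proposition~\ref{prop:part} applies to $f$ with the exponents $p$ and $p-1$. Let $\widehat G$ solve \eqref{eq:G} with $h=h[G]$ and the prescribed initial value. By \eqref{eq:estG}, \eqref{eq:DF} and Lemma~\ref{lem:res},
\[
\|\widehat G\|_{L^\infty X_p}\le C_2\big(d+\tau\|h[G]\|_{L^\infty\E}\big)\le2C_2d .
\]
Moreover, $F+\widehat G$ solves \eqref{eq:linG} with $S=0$, so it is nonnegative. Hence $\widehat G\in\mathcal X$.

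\emph{Step 3: convergence.} Let $G,G'\in\mathcal X$. The difference $\widehat G-\widehat G'$ solves \eqref{eq:linG} with zero initial value and source $\eta^{-1}\D(F+\widehat G',h[G]-h[G'])$. We estimate it in $X_{p-1}$ by \eqref{eq:estG}, \eqref{eq:scale} and \eqref{eq:lip}:
\begin{equation}\label{eq:volterra}
\sup_{[t_0,t]}\|\widehat G-\widehat G'\|_{X_{p-1}}\le\frac C\eta\int_{t_0}^t\sup_{[t_0,s]}\|G-G'\|_{X_{p-1}}\dd s .
\end{equation}
Let $G_0=0$ and $G_{j+1}=\widehat{G_j}$. By \eqref{eq:volterra}, the increments are $\mathrm O\big((C\tau/\eta)^j/j!\big)$. Thus $G_j$ converges in $\mathcal C(I;X_{p-1})$, with no further condition on $\tau$. By \eqref{eq:lip}, $h[G_j]$ converges in $\cZ$.

The limit $(h,G)$ solves \eqref{eq:h}--\eqref{eq:G}, with $\fa+h\ge0$ and $\|h\|_\cZ\le4C_1d$. By uniqueness in $X_{p-1}$, $G$ is the solution of \eqref{eq:G} given by Proposition~\ref{prop:part} in $X_p$. The argument of Step~2 shows that $G\in\mathcal X$. We take $C_*=4C_1+2C_2$.
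\end{proof}

\section{Hydrodynamic limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $d(t)=\e+\eta+\|h(t)\|_\E+\|G(t)\|_{X_p}$. Since $h(0)=f_{\rm in}-\M(0)-\e f_1(0)$, we have $d(0)\le C_0\delta$ for some constant $C_0$. Divide $[0,T]$ into $N=\lceil T/\tau\rceil$ intervals of length at most $\tau$, and choose
\[
c=\frac{c_*}{C_0(1+C_*)^N}.
\]
Proposition~\ref{prop:step} multiplies $d$ by at most $1+C_*$ and preserves nonnegativity. Under \eqref{eq:delta}, it can therefore be applied on each interval in turn. We obtain a nonnegative solution on $[0,T]$, with
\[
d(t)\le C_0(1+C_*)^N\delta\le c_*\sqrt\e,
\]
and with $\|h\|_\cZ\lesssim\delta$ on each interval. As $f^\e-\M=\e f_1+h$, this proves \eqref{eq:main1}. As $f_1$ is microscopic, $(f^\e-\M)^\perp-\e f_1=h^\perp$, and \eqref{eq:main2} follows from \eqref{eq:Z}.

It remains to prove uniqueness. Let $(h',G')$ be the remainder of another nonnegative solution in the stated class, and suppose that it agrees with $(h,G)$ up to a time $t_0<T$. For fixed $\e$, the norm of $h'$ in $\cZ([t_0,t])$ tends to $\|h(t_0)\|_\E$ as $t\downarrow t_0$. On a short enough interval, both solutions thus lie in the sets used in the proof of Proposition~\ref{prop:step}, with $d=d(t_0)$. Both are fixed points of $G\mapsto\widehat G$, so they coincide there by \eqref{eq:volterra} and \eqref{eq:lip}. By continuity they coincide on $[0,T]$.
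\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:inv}}\label{app:inv}

The change of variables $w\mapsto(w-u)/\sqrt\theta$ preserves $\cS$ and microscopic functions. It transforms $\LL$ into $\rho\sqrt\theta$ times the operator linearized at the standard Maxwellian. We may therefore assume that $\M$ is this Maxwellian, and treat $(t,x)$ as parameters.

Fix $q\ge1$. Let
\[
Y=L^1(e^{q\jp w}\dd w),\qquad Y_1=L^1(\jp we^{q\jp w}\dd w),\qquad\mathcal H=L^2(\M^{-1}\dd w)\subset Y_1 .
\]
For large $R$, \eqref{eq:kbar} shows that $\B:Y_1\to Y$ is invertible. We also have $\|K(\mathbf 1_{|w|>R}h)\|_{\mathcal H}\lesssim R^{-1}\|\nu h\|_{\mathcal H}$, so $\B^{-1}$ maps $\mathcal H$ to itself. Finally, $\A:Y\to\mathcal H$ is bounded by \eqref{eq:grad}.

Let $g\in Y$ be microscopic, and put $h^0=\B^{-1}g$. Then $\A h^0=\LL h^0-g$ is a microscopic element of $\mathcal H$. By the spectral gap, there is $h^1\in\mathcal H$ with $\LL h^1=-\A h^0$. The function $h=(h^0+h^1)^\perp$ solves $\LL h=g$, and $\|h\|_{Y_1}\le C_q\|g\|_Y$. Conversely, if $h\in Y_1$ is microscopic and $\LL h=0$, then $h=-\B^{-1}\A h\in\mathcal H$, and so $h=0$. Thus $\LL$ is an isomorphism between the microscopic subspaces of $Y_1$ and $Y$, for every $q$.

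Now let $g\in\cS$. Derivatives in $(t,x)$ commute with $\LL^{-1}$. For a translation $\mathsf t$ in $w$, the function $\mathsf th-h$ is microscopic and
\[
\LL(\mathsf th-h)=\mathsf tg-g-2\Q(\mathsf t\M-\M,\mathsf th).
\]
Passing to the limit in the difference quotients gives $\partial_wh\in Y_1$, with $\LL\partial_wh=\partial_wg-2\Q(\partial_w\M,h)$. By induction, all derivatives of $h$ belong to $Y_1$ for every $q$, uniformly in $(t,x)$. Sobolev embedding then shows that $h\in\cS$. \qed

\section{Proof of Lemma~\ref{lem:pos}}\label{app:pos}

Write $f=f_+-f_-$ and $\nu_g=\int|w-w_*|g(w_*)\dd w_*$. By Sobolev embedding, $\int|f|\jp w^3\dd w$ and $\int\widetilde F\jp v^3\dd v$ are bounded uniformly in $(t,x)$. We have $\cT f_-=-\mathbf 1_{f<0}\,\cT f$, and the positivity of the gain terms gives
\begin{align*}
-\mathbf 1_{f<0}\,\Q(f,f)&\le2\Q^+(f_+,f_-)-\nu_{f_+}f_-+\nu_{f_-}f_-,\\
-\mathbf 1_{f<0}\,\cR(f,\widetilde F)&\le\cR(f_-,\widetilde F).
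\end{align*}
We integrate against $\jp w^2$ at fixed $(t,x)$. By conservation of energy, the first right side yields
\[
\iint|w-w_*|\,f_-(w)\big(f_+(w_*)\jp{w_*}^2+f_-(w_*)\jp w^2\big)\dd w\dd w_*\le C\int f_-\jp w^2\dd w .
\]
By \eqref{eq:wprime}, $b\,(|w'|^2-|w|^2)\le C\jp w^2\jp v^3\jp\xi^2$, so the second obeys the same bound. Hence
\[
\frac{\mathrm d}{\mathrm dt}\iint f_-\jp w^2\dd x\dd w\le\frac C\e\iint f_-\jp w^2\dd x\dd w,
\]
and $f_-=0$ by Gronwall's lemma. \qed

\end{document}
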